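# Optimal Parameter Estimation of Generalized Pauli Channels with Limited Entanglement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many uses of a $d$-dimensional generalized Pauli channel are needed to estimate its parameters to mean square error $\varepsilon$ with an $r$-dimensional ancilla. For all $d$, all $1\le r\le d$ and all $\varepsilon\le 1/32$, the answer is
$$\frac1\varepsilon\cdot\frac{\log(1+d^2\varepsilon)}{\log(1+dr\varepsilon)}$$
up to universal constants. The same holds for multiqubit Pauli channels. A nonadaptive protocol attains this rate, and adaptive control cannot improve it. In particular, an entanglement-free protocol matches the fully entangled one up to a dimension-independent factor whenever $\varepsilon\ge d^{-0.99}$. For multiqubit channels, and for entanglement-free estimation in prime dimension, we also find the exact constant as $\varepsilon\to0$. Finally, we show that the least number of projective measurement configurations that identify a discrete Weyl channel is $\lceil (d^2-1)/(dr-1)\rceil$.

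## 1 Introduction

Noise in a quantum device has to be characterized before it can be corrected. Full process tomography is expensive, so one usually fits a parametric model. Pauli channels and their qudit versions, the discrete Weyl channels (DWCs), are the standard choice. Estimating them consumes three resources: channel uses, measurement configurations, and entanglement with an ancilla.

The optimal parameter estimation (OPE) scheme of Fujiwara and Imai [2] uses a maximally entangled probe. It reaches mean square error (MSE) $\varepsilon$ with about $1/\varepsilon$ uses. Ur Rehman and Shin [1] removed the ancilla with their direct parameter estimation of Pauli channels (DPEPC). It measures in $K$ Weyl eigenbases and has MSE of order $K/N$ after $N$ uses. They observed numerically that $K<2.5d$ for $d\le100$, so the price of giving up entanglement appeared to be a factor of order $d$. They left open the value of $K$ and the tradeoff at intermediate entanglement.

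For $n$ qubits, Flammia and Wallman [3] gave a Euclidean-norm guarantee that tolerates preparation and measurement errors, again with a factor $d=2^n$. Flammia and O'Donnell [4] reached $\ell_\infty$ error $\varepsilon$, and hence squared Euclidean error $O(\varepsilon)$, with $O(\varepsilon^{-2}\log(n/\varepsilon))$ uses and single-qubit probes. Lower bounds under entanglement restrictions are known for Pauli eigenvalues [5–8] and for the diamond norm [9]. Fisher-information analyses address the limit of small error [10, 11]. To our knowledge, none of these determines the optimal MSE at finite accuracy.

In this paper, we find the optimal number of uses for every dimension, ancilla size and accuracy, with no logarithmic gap. Without entanglement and at $\varepsilon=1/d$, the above guarantees call for at least order $d^2$ uses, while the optimum is $\Theta(d\log d)$. In some composite dimensions, no processing of DPEPC data comes close to this optimum, so new probes are necessary. We also determine the number of configurations exactly. Together these results answer both questions of [1].

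Several of our tools are known. Projected linear estimators are used in private distribution estimation and in tomography [12, 13]. Thresholding and sparse priors come from estimation over $\ell_1$ balls [14]. Bases with polynomial phases modulo a nearby prime appear in [15, 16]. Our converse applies the classical simulation method [17] to the positive maps of [18]; the case $r=1$ of these maps is the reduction criterion studied in [8].

Section 2 fixes the notation. Section 3 gives the protocol, the converse and the configuration counts. Section 4 compares the protocols on examples, and Section 5 concludes.

## 2 Notations and Preliminaries

Let $d\ge2$, $e(x)=\exp(2\pi ix)$ and $\omega=e(1/d)$. Logarithms are natural. The Weyl operators are
$$W_{n,m}|x\rangle=\omega^{nx}|x+m \bmod d\rangle,\qquad (n,m)\in G=\mathbb Z_d^2 .$$
They agree with those of [1] up to phases and the sign of $m$. For a probability vector $p$ on $G$, the DWC is
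$$\mathcal N_p=\sum_{b\in G}p_b\,\mathcal U_b,\qquad \mathcal U_b(\rho)=W_b\rho W_b^\dagger .$$
In the *multiqubit* case, $d$ is a power of two and the $W_b$ are the $d^2$ Pauli strings. We write $u$ for the uniform vector on $G$ and $\delta_c$ for the point mass at $c$.

We use two standard facts about DWCs.

- For every $g\in \mathrm{SL}_2(\mathbb Z_d)$ there is a Clifford unitary $U_g$ with $U_gW_bU_g^\dagger\propto W_{gb}$ [19].
- For each divisor $o$ of $d$, this group acts transitively on the elements of $G$ of order $o$. Their number is $J_2(o)=o^2\prod_{\text{prime }\ell\mid o}(1-\ell^{-2})\ge 6o^2/\pi^2$.

For an integer $1\le r\le d$, an *$r$-protocol* is a protocol of either of the following kinds.

1. It holds the system, an $r$-dimensional ancilla and unlimited classical memory. Between channel uses it applies arbitrary instruments, chosen adaptively.
2. It sends independently prepared bipartite probes of Schmidt number at most $r$, one per use. It stores all outputs and measures them jointly.

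Thus $r=1$ is the entanglement-free case. Let $N^*(d,r,\varepsilon)$ be the least number of uses with which an $r$-protocol achieves $\sup_p\mathbb E\|\hat p-p\|_2^2\le\varepsilon$. Throughout,
$$D=dr,\qquad \Lambda=\frac{\log(1+d^2\varepsilon)}{\log(1+D\varepsilon)}\ge1 .$$
We often use $\log(1+ax)\le a\log(1+x)$ for $a\ge1$, and $\log(1+x)\ge x/2$ for $0\le x\le1$.

## 3 Optimal Parameter Estimation of Pauli Channels

Our main result is the following.

**Theorem 1.** *There are universal constants $c_0,C_0>0$ such that, for DWCs and for multiqubit Pauli channels, all $d\ge2$, $1\le r\le d$ and $0<\varepsilon\le1/32$,*
$$c_0\,\frac{\Lambda}{\varepsilon}\le N^*(d,r,\varepsilon)\le C_0\,\frac{\Lambda}{\varepsilon}.$$
*The upper bound is attained by independent rounds with projective measurements. For $r=1$ it needs at most $20d+1$ configurations, and only $d+1$ in the prime and multiqubit cases.*

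### 3.1 Proposed Protocol

A round picks a random configuration, uses the channel once, and measures. From the configuration and the outcome, it computes a real *score* $T_c$ for each $c\in G$. We call the scores *$V$-regular*, with $V\ge1$, if for every error $b$ applied by the channel,
$$\mathbb E[T_c\mid b]=\mathbb 1\{b=c\},\qquad |T_c|\le V,\qquad \mathbb E[T_c^2\mid b]\le V\Big(\frac1D+\sigma(c|b)\Big), \tag{1}$$
where $\sigma\ge0$ and $\sum_c\sigma(c|b)\le1$.

Let $\bar T$ be the average score vector over $N$ independent rounds. The estimate $\hat p$ is the Euclidean projection of $\bar T$ onto the probability simplex. It has no tuning parameter, and it differs from the clipping and rescaling used in [1].

**Lemma 1.** *With $V$-regular scores and $N\ge512V\Lambda/\varepsilon$, we have $\mathbb E\|\hat p-p\|_2^2\le\varepsilon$ for all $p$.*

*Proof.* Put $\xi=\bar T-p$, $B=2V$ and $\sigma(c)=\sum_bp_b\sigma(c|b)$.

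Suppose first that $d^2\varepsilon<1$. Then $\Lambda\ge d/(2r)$. Projection does not increase the error, so the MSE is at most
$$\frac{V(d^2/D+1)}N\le\frac{2B\Lambda}N\le\varepsilon .$$

Now let $d^2\varepsilon\ge1$ and $\tau=\varepsilon/8$. The projection satisfies $\|\hat p-p\|_2^2\le\langle\xi,\hat p-p\rangle$. Split $\xi$ into its truncation to $[-\tau,\tau]$ and a remainder $\xi'$. Since $\|\hat p-p\|_1\le2$, the inner product is at most $2\tau+\frac12\|\xi'\|_2^2+\frac12\|\hat p-p\|_2^2$. Hence
$$\|\hat p-p\|_2^2\le4\tau+\sum_c(|\xi_c|-\tau)_+^2. \tag{2}$$

If $\sigma(c)>1/D$, then $\mathbb E\xi_c^2\le B\sigma(c)/N$. Together these coordinates contribute at most $B/N\le\varepsilon/256$ to the expectation of (2).

For every other $c$, the variable $T_c-p_c$ is bounded by $B$ and has variance at most $B/D$. Bennett's inequality, with $(1+y)\log(1+y)-y\ge\frac y2\log(1+y)$, gives for $x\ge\tau$
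$$\Pr(|\xi_c|\ge x)\le2\exp\Big(-\frac{Nx}{2B}\log(1+Dx)\Big)\le2\exp(-\lambda x), \tag{3}$$
where $\lambda=N\log(1+D\tau)/(2B)$. Integrating the tail gives $\mathbb E(|\xi_c|-\tau)_+^2\le4\exp(-\lambda\tau)/\lambda^2$.

The assumption on $N$ implies $\lambda\tau\ge2\log(1+d^2\varepsilon)>1$. These coordinates therefore contribute at most $4d^2\tau^2/(1+d^2\varepsilon)^2\le\varepsilon/16$. The total in (2) is at most $\varepsilon/2+\varepsilon/256+\varepsilon/16<\varepsilon$. ∎

It remains to construct regular scores with a universal $V$.

**Multiqubit channels, and prime $d$ with $r=1$.** Known measurements suffice here. Let $k=\lfloor\log_2r\rfloor$. As in [5], probe $k$ qubits with Bell pairs and the others with $|0\rangle$. Bell and computational measurements reveal $b$ modulo a subgroup of size $d/2^k$. After conjugating the channel by a uniformly random Clifford unitary, this subgroup $H$ contains each nonzero label with probability
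$$\alpha=\frac{|H|-1}{d^2-1}\le\min\Big\{\frac2D,\frac13\Big\}.$$
For $r=1$, we can instead draw $H$ from $d+1$ maximal commuting subgroups that partition $G\setminus\{0\}$. Such a family exists for qubits [3] and for prime $d$, where it gives the DPEPC configurations. Set
$$T_c=\frac{\mathbb 1\{c\in b+H\}-\alpha}{1-\alpha}. \tag{4}$$
Then $T_b=1$. For $c\ne b$, the score has mean zero and second moment $\alpha/(1-\alpha)\le3/D$. So (1) holds with $V=3$.

**DWCs with arbitrary $d$ and $r$.** Suitable subgroups need not exist, so we use different probes. Let $q$ be the least prime with $q\ge5d/4$. It is odd, and $q\le5d/2$ by Bertrand's postulate. For $a\in\mathbb Z_q$, $s\in\{0,\lfloor d/2\rfloor\}$ and $k\in\mathbb Z_{2d}$, define the chirp states
$$|\phi_{a,s,k}\rangle=\frac1{\sqrt d}\sum_{y=s}^{s+d-1}e\Big(\frac{ay^2}q+\frac{ky}{2d}\Big)|y\bmod d\rangle .$$
For fixed $a$ and $s$, the states with $k$ of a given parity form an orthonormal basis. Let $C=\sum_{t=0}^{r-1}W_{t,0}\otimes|t\rangle\langle t|$. A round proceeds as follows.

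1. Draw $g\in\mathrm{SL}_2(\mathbb Z_d)$ uniformly and conjugate the channel by $U_g$. If $r=1$, take $g$ to be the identity. Write $gb=(n,m)$ for the error and $gc=(n',m')$ for a candidate.
2. With probability $1/3$, send $|0\rangle$ and measure in the computational basis. This reveals $m$ and ends the round.
3. Otherwise, draw $s$, $a$, a bit $h$ and a parity uniformly. Prepare $|\phi_{a,0,h}\rangle\otimes r^{-1/2}\sum_t|t\rangle$. Apply $C$, the channel, and $C^\dagger$.
4. Measure the system in the basis $\{|\phi_{a,s,k}\rangle\}$ of the drawn parity, obtaining $k$. Measure the ancilla in the basis $r^{-1/2}\sum_te(-tv/r)|t\rangle$, obtaining $v\in\mathbb Z_r$.

For $r=1$ there are $8q+1\le20d+1$ configurations.

We have $C^\dagger(W_{n,m}\otimes I)C=W_{n,m}\otimes\sum_t\omega^{-tm}|t\rangle\langle t|$. Hence, given $(n,m)$, the outcome $v$ is independent of $(s,a,h,k)$, and
$$\Pr(v)=F\Big(\frac vr-\frac md\Big),\qquad F(x)=\frac{\sin^2\pi rx}{r^2\sin^2\pi x}.$$

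Let $v(m')$ be an integer nearest to $rm'/d$, taken modulo $r$. Since $F(x)\ge4/\pi^2$ for $|x|\le1/(2r)$, the variable
$$R_{m'}=\frac{\mathbb 1\{v=v(m')\}}{F(v(m')/r-m'/d)}$$
lies in $[0,5/2]$. It has mean $1$ when $m=m'$.

For each $m'$, fix $s(m')\in\{0,\lfloor d/2\rfloor\}$ and an integer $\mu'\equiv m'\pmod d$ with $|\mu'-s(m')|\le\lceil d/2\rceil/2$. Let $J=\{j\ne0:-d/2<j\le d/2\}$, and put
$$\ell_j=d-|\mu'-s(m')|-|j|,\qquad \theta_c=\frac{k-h}{2d}-\frac{n'}d+\frac{2a\mu'}q,\qquad Y_c=\sum_{j\in J}\frac{e(j\theta_c)}{\ell_j}.$$
For $j\in J$ we have $\ell_j\ge d/4$, so $|Y_c|\le4$. The scores are
$$T_c=\begin{cases}(3/d)\,\mathbb 1\{m=m'\}&\text{in a computational round,}\\[2pt] 3\cdot\mathbb 1\{s=s(m')\}\,R_{m'}\operatorname{Re}Y_c&\text{in a chirp round.}\end{cases} \tag{5}$$
Their analysis rests on an exact moment formula.

**Lemma 2.** *Condition on $g$, on $b$, and on a chirp round with $s=s(m')$. For $0<|j|<d$,*
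$$\mathbb E\,e(j\theta_c)=\mathbb 1\{m=m'\}\,\omega^{j(n-n')}\,\frac{(\ell_j)_+}d .$$

*Proof.* For $0\le x<d$, let $y(x)\in[s,s+d)$ be congruent to $x+m$ modulo $d$, and set
$$f(x)=e\Big(\frac{a(x^2-y(x)^2)}q+\frac{hx}{2d}+\frac{nx}d\Big).$$
Including the random parity,
$$\Pr(k\mid a,h)=\frac1{2d^2}\Big|\sum_xf(x)\,e\Big(-\frac{k\,y(x)}{2d}\Big)\Big|^2 .$$
Summing over $k\in\mathbb Z_{2d}$ gives
$$\mathbb E\Big[e\Big(\frac{jk}{2d}\Big)\,\Big|\,a,h\Big]=\frac1d\sum_{x,x':\,y(x')-y(x)=j}f(x')\overline{f(x)} .$$

In each term, $x'-x-j\in\{0,\pm d\}$. Multiply by $e(-jh/(2d))$. The terms with $\pm d$ then carry the factor $(-1)^h$ and vanish on averaging over $h$.

Each remaining term equals $\omega^{nj}e(-2aj\mu/q)$, where $\mu=y(x)-x\equiv m \pmod d$. For a given $\mu$, the condition on $x$ is that $x$ and $x+j$ both lie in $[0,d)\cap[s-\mu,s-\mu+d)$. Therefore
$$\mathbb E[e(j\theta_c)\mid a]=\frac{\omega^{j(n-n')}}d\sum_{\mu\equiv m}\big(d-|\mu-s|-|j|\big)_+\;e\Big(\frac{2aj(\mu'-\mu)}q\Big).$$
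A nonzero term has $|\mu-\mu'|\le d-2+(d+1)/4<q$. Also, $2j$ is invertible modulo $q$. Averaging over $a$ thus leaves only the term $\mu=\mu'$, which is present only if $m=m'$. ∎

**Lemma 3.** *The scores (5) are $V$-regular with $V=2103$.*

*Proof.* Clearly $|T_c|\le30$. Under the conditioning of Lemma 2,
$$\mathbb EY_c=\mathbb 1\{m=m'\}\big(\mathbb 1\{n=n'\}-1/d\big).$$
By the independence of $R_{m'}$, this is also the contribution of the chirp rounds to $\mathbb E[T_c\mid b,g]$. The computational rounds add $\mathbb 1\{m=m'\}/d$. This proves unbiasedness.

We split the second moment into three parts.

*Computational rounds.* These contribute at most $3/d^2\le3/D$.

*Chirp rounds with $m=m'$.* Parseval's identity gives $\sum_{n'}|Y_c|^2=d\sum_{j\in J}\ell_j^{-2}\le16$. The contribution, summed over all $c$, is at most $\frac13\cdot9\cdot\frac{25}4\cdot16=300$. It can be written as $300\,\sigma(c|b)$.

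*Chirp rounds with $m\ne m'$.* Lemma 2 removes all cross terms, so $\mathbb E|Y_c|^2=\sum_{j\in J}\ell_j^{-2}\le16/d$. The contribution is at most
$$\frac{300}d\,\Pr\big(m\ne m',\ v=v(m')\big),$$
where the probability is over $g$ and $v$.

We claim that this probability is at most $7/r$. This is trivial for $r=1$. For $r>1$, let $\Delta$ be the distance from $(m-m')/d$ to the nearest integer. Since $F(x)\le(2rx)^{-2}$ for $|x|\le1/2$, and $v(m')/r$ is within $1/(2r)$ of $m'/d$ modulo $1$,
$$\Pr(v=v(m')\mid g)\le\min\{1,(r\Delta)^{-2}\}.$$
Let $o$ be the order of $b-c$. Then $g(b-c)$ is uniform on the elements of order $o$. So $m-m'$ is a multiple of $d/o$, and each value has probability at most $o/J_2(o)\le\pi^2/(6o)$. The probability in question is at most
$$\frac{\pi^2}{3o}\sum_{i\ge1}\min\Big\{1,\frac{o^2}{r^2i^2}\Big\}\le\frac{\pi^2}{3o}\int_0^\infty\min\Big\{1,\frac{o^2}{r^2x^2}\Big\}dx=\frac{2\pi^2}{3r}<\frac7r .$$

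Adding the three parts gives $\mathbb E[T_c^2\mid b]\le2103/D+300\,\sigma(c|b)$. ∎

Lemmas 1 and 3, together with (4), prove the upper bound of Theorem 1.

### 3.2 Optimality of the Protocol

The converse rests on one observation. If the channel has a depolarizing component, a change in one parameter is no easier to detect than a change in a coin of bias $1/D$.

**Lemma 4.** *Fix an $r$-protocol with $N$ uses, a label $c$, and $p\ge wu$ entrywise, where $0<w<1$. Put*
$$p^t=p+t(\delta_c-u),\qquad \gamma_t=\frac1D+\Big(1-\frac1D\Big)\frac tw .$$
*Whenever $p^t$ is a probability vector and $\gamma_t\in[0,1]$, the record of the protocol under $p^t$ can be generated from $N$ independent coins of bias $\gamma_t$. The generating procedure does not depend on $t$.*

*Proof.* A state $\rho$ of Schmidt number at most $r$, with ancilla marginal $\rho_A$, satisfies $\rho\le r\,I\otimes\rho_A$ [18]. Indeed, for a pure state $\sum_{i\le r}\sqrt{\lambda_i}|e_i\rangle|f_i\rangle$, the Cauchy–Schwarz inequality gives $\rho\le r\sum_i\lambda_i|e_if_i\rangle\langle e_if_i|$. Mixtures follow by linearity.

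Since $(\mathcal N_u\otimes\mathrm{id})(\rho)=I/d\otimes\rho_A$, the trace-preserving map
$$\Phi_c=\frac{D\mathcal N_u-\mathcal U_c}{D-1}$$
sends every such state to a state, although it need not be completely positive.

Write $\mathcal N_p=w\mathcal N_u+(1-w)\mathcal R$ with $\mathcal R$ a channel. Set $\mathcal E_1=w\,\mathcal U_c+(1-w)\mathcal R$ and $\mathcal E_0=w\Phi_c+(1-w)\mathcal R$. Then
$$\mathcal N_{p^t}=\gamma_t\mathcal E_1+(1-\gamma_t)\mathcal E_0 .$$

The law of the record is linear in each use. It is therefore a mixture, over coin strings $x\in\{0,1\}^N$, of the laws $Q_x$ obtained by replacing use $i$ with $\mathcal E_{x_i}$.

Each $Q_x$ is a probability distribution. For the first kind of protocol this follows by induction over the uses, because every state with an $r$-dimensional ancilla has Schmidt number at most $r$. For the second kind, the outputs form a tensor product of states. ∎

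Take $w=1/2$, $0<\tau\le1/2$ and $\beta=2\tau$. Write $\gamma=1/D$ and $\gamma'=\gamma+\beta(1-\gamma)$. The relative entropy between the two coins is
$$\gamma'\log\frac{\gamma'}\gamma+(1-\gamma')\log(1-\beta)\le\beta\log(1+D\beta)+\beta^2 .$$
Here we used $\gamma\log(\gamma'/\gamma)\le\beta(1-\gamma)$ and $\log(1-\beta)\le-\beta$. Since $D\ge2$, we have $\beta\le\log(1+D\beta)$. By data processing, the laws of the record satisfy
$$\mathrm{KL}(P_{p^\tau}\|P_p)\le4N\tau\log(1+2D\tau)\qquad\text{whenever }p\ge u/2. \tag{6}$$

*Proof of the lower bound in Theorem 1.* Suppose a protocol has MSE at most $\varepsilon$. Put
$$M=\Big\lfloor\min\Big\{\frac{d^2}4,\frac1{32\varepsilon}\Big\}\Big\rfloor\ge1,\qquad L=\Big\lfloor\frac{d^2}M\Big\rfloor\ge4,\qquad\tau=\sqrt{\frac{8\varepsilon}M}.$$
Then $M\tau\le1/2$. Choose $M$ disjoint blocks of $L$ labels. Draw $c_i$ uniformly and independently from block $i$, and let
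$$p=(1-M\tau)u+\tau\sum_i\delta_{c_i}.$$

Let $\hat c_i$ maximize $\hat p$ on block $i$. If $\hat c_i\ne c_i$, the squared error on that block is at least $\tau^2/2$. Hence some $i$ has $\Pr(\hat c_i\ne c_i)\le1/4$. By Fano's inequality, the mutual information between this $c_i$ and the record is at least $\frac34\log L-\log2\ge\frac14\log L$.

Conditioning on the other $c_j$ cannot decrease this information, since they are independent of $c_i$. Given them, the vector $p-\tau(\delta_{c_i}-u)$ does not depend on $c_i$ and is at least $u/2$. Using its law as the reference, (6) bounds the conditional information. Thus
$$N\ge\frac{\log L}{16\tau\log(1+2D\tau)}. \tag{7}$$

If $d^2\varepsilon\ge1/8$, then $M\ge1/(64\varepsilon)$, so $\tau\le23\varepsilon$. Also $L\ge32d^2\varepsilon-1\ge1+d^2\varepsilon$. Then (7) gives $N\ge\Lambda/(16\cdot23\cdot46\,\varepsilon)$.

If $d^2\varepsilon<1/8$, then $M\ge d^2/8$ and $\Lambda\le2d^2/D$. Then (7) gives
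$$N\ge\frac1{32D\tau^2}\ge\frac{d^2}{2048D\varepsilon}\ge\frac\Lambda{4096\,\varepsilon}.\qquad∎$$

The same lemma gives the exact constant at high precision. The bound is of the Gill–Massar type [20], but it also covers sequential control and joint measurements.

**Theorem 2.** *For all $d$ and $r$,*
$$\liminf_{\varepsilon\to0}\ \varepsilon N^*(d,r,\varepsilon)\ge\frac{(d^2-1)^2}{d^2(dr-1)}.$$
*The limit exists and equals this value for multiqubit channels with $r$ a power of two, and for DWCs with $d$ prime and $r=1$.*

*Proof.* Let $\mathcal I(p)$ be the Fisher information matrix of the record on the space of sum-zero vectors. For $p>wu$, Lemma 4 bounds the information in the direction $\delta_c-u$ by that of the coins, which is $N(D-1)/w^2$. The matrix $\sum_c(\delta_c-u)(\delta_c-u)^{\mathrm T}$ is the projector onto that space. Hence $\operatorname{tr}\mathcal I(p)\le Nd^2(D-1)/w^2$.

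Fix a smooth prior with compact support in $\{p>wu\}$ and finite Fisher information $\mathcal I_0$. The law of the record is polynomial in $p$, so the van Trees inequality [21] applies:
$$\varepsilon\ge\frac{(d^2-1)^2}{\mathbb E\operatorname{tr}\mathcal I(p)+\mathcal I_0}\ge\frac{(d^2-1)^2}{Nd^2(D-1)/w^2+\mathcal I_0}.$$
Let $\varepsilon\to0$ and then $w\to1$.

In the stated cases, (4) has $|H|=d/r$. Its MSE multiplied by $N$ is at most
$$1+(d^2-1)\frac\alpha{1-\alpha}-\|p\|_2^2\le\frac{d^2-1}{d^2}+\frac{(d^2-1)(d-r)}{d(D-1)}=\frac{(d^2-1)^2}{d^2(D-1)}.\qquad∎$$

### 3.3 Number of Measurement Configurations

A set of configurations is *sufficient* if its outcome distributions determine $p$.

**Theorem 3.** *Consider DWCs in dimension $d$.*

*(i) The least sufficient number of DPEPC configurations is $\psi(d)=d\prod_{\text{prime }\ell\mid d}(1+1/\ell)$.*

*(ii) With arbitrary probes and projective measurements on $\mathbb C^d\otimes\mathbb C^r$, it is $\lceil(d^2-1)/(dr-1)\rceil$. A single product probe attains this number.*

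The count in (i) is familiar from state tomography [22]. For (ii) we use a result of Helton, Rosenthal and Wang [23]: *if a complex space $\mathcal L$ of $D\times D$ matrices has dimension at least $D$ and contains a matrix of nonzero trace, then for some invertible $Q$ the diagonals of $Q\mathcal LQ^{-1}$ fill $\mathbb C^D$.*

*Proof.* Define $[a,b]$ by $W_aW_b=\omega^{[a,b]}W_bW_a$, and let $\tilde p(a)=\sum_bp_b\omega^{[a,b]}$.

(i) DPEPC uses operators $W_a$ with simple spectrum. These are exactly the ones with $a$ of order $d$. Such a $W_a$ is Clifford-conjugate to a multiple of $W_{1,0}$, whereas $W_a^o$ is scalar if $a$ has order $o<d$.

The configuration for $a$ reveals the distribution of $[a,b]$ [1, Lemma 1]. Equivalently, it reveals $\tilde p$ on the subgroup generated by $a$. Sufficiency therefore means that these subgroups cover $G$. If they miss some $a_0$, a perturbation of $u$ proportional to $\cos(2\pi[a_0,b]/d)$ goes undetected.

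By transitivity, every element lies in a cyclic subgroup of order $d$. An element of order $d$ lies in only one. So all $J_2(d)/\varphi(d)=\psi(d)$ such subgroups are needed, and they suffice. Here $\varphi$ is Euler's function.

(ii) Each configuration gives at most $D-1$ linear conditions on the $(d^2-1)$-dimensional space of sum-zero vectors. This proves the lower bound.

For the upper bound, choose $|\chi\rangle$ with $\langle\chi|W_a|\chi\rangle\ne0$ for all $a$, as holds for a generic vector. The map
$$x\mapsto\sum_bx_b\,\mathcal U_b(|\chi\rangle\langle\chi|)\otimes|0\rangle\langle0|$$
is injective, because its trace against $W_a\otimes I$ is $\tilde x(a)\langle\chi|W_a|\chi\rangle$. It sends the real sum-zero vectors onto a $(d^2-1)$-dimensional space of traceless Hermitian matrices.

Let $A_1,\dots,A_{D-1}$ be any linearly independent traceless Hermitian matrices, and let $A_D=I$. Form the determinant whose rows are the diagonals of $QA_i\operatorname{adj}(Q)$. By the quoted result, it is a nonzero polynomial in the entries of $Q$. Such a polynomial cannot vanish on the whole unitary group. Hence $A_1,\dots,A_{D-1}$ have independent diagonals in some orthonormal basis. The same holds for a smaller independent family, after extending it.

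Each further basis can thus reduce the dimension of the undetected subspace by $D-1$, or to zero if less remains. ∎

Since $\psi(210)=576>2.5\cdot210$, the pattern observed in [1] does not persist. In fact $\psi(d)/d$ is unbounded. By (ii), however, $d+1$ entanglement-free configurations suffice in every dimension.

## 4 Examples

**Example 1 (the cost of avoiding entanglement).** The table gives the order of the worst-case number of uses guaranteed by each method. The least-squares row refers to $d+1$ configurations. The row for [4] refers to qubits and to a guarantee in probability. That protocol needs only single-qubit probes, whereas ours may be entangled within the system.

| Target MSE $\varepsilon$ | $d^{-1/2}$ | $d^{-1}$ | $d^{-3/2}$ | $d^{-2}$ |
|---|---|---|---|---|
| Least squares [1] | $d^{3/2}$ | $d^2$ | $d^{5/2}$ | $d^3$ |
| Population recovery [4] | $d\log d$ | $d^2\log d$ | $d^3\log d$ | $d^4\log d$ |
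| **Theorem 1, $r=1$ (optimal)** | $d^{1/2}$ | $d\log d$ | $d^2\log d$ | $d^3$ |
| OPE, $r=d$ [2] | $d^{1/2}$ | $d$ | $d^{3/2}$ | $d^2$ |

More generally, for $r=1$ and $\varepsilon\ge d^{-x}$ with fixed $x<1$, we have $\Lambda=O(1/(1-x))$. Entanglement then saves only a constant factor. For $\varepsilon\le d^{-2}$, we have $\Lambda=\Theta(d/r)$, so an $r$-dimensional ancilla saves a factor of order $r$.

**Example 2 (Weyl eigenstates can be far from optimal).** Let $d=t(t+1)$ with $t\ge6$, and let $\varepsilon=1/d$. By the Chinese remainder theorem, every Weyl operator factorizes over $\mathbb C^{t+1}\otimes\mathbb C^t$. If its spectrum is simple, its eigenvectors are product vectors.

Consider channels that act only on the first factor. The second factor of each DPEPC probe is then a known state and can be absorbed into the measurement. Any scheme that sends each such probe through the channel once is therefore a $1$-protocol in dimension $t+1$. Whatever its measurements and post-processing, Theorem 1 forces
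$$N\ge c_0\,d\,\frac{\log2}{\log(1+1/t)}=\Omega(d^{3/2}).$$
The chirp probes need only $O(d\log d)$ uses.

**Example 3 (noisy probes).** As in [1], suppose the probes suffer depolarizing noise of known strength $\kappa<1$. The effective parameters are $(1-\kappa)p+\kappa u$. We estimate them to MSE $(1-\kappa)^2\varepsilon$ and invert this affine map. By Theorem 1, this costs at most $C_0(1-\kappa)^{-4}\Lambda/\varepsilon$ uses, so the optimal dependence on $d$, $r$ and $\varepsilon$ is preserved.

## 5 Conclusions

We have determined, up to universal constants, the number of channel uses needed to estimate a generalized Pauli channel for every dimension, ancilla size and MSE up to $1/32$. The factor $d$ paid by entanglement-free least squares is unavoidable only at very high precision. The number of configurations behaves differently: it is fixed by the dimension of the measured space and does not require entangled probes.

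Three questions remain. Our constants for general $d$ and $r$ are not optimized, and Theorem 2 is shown to be tight only in the stated cases. In composite dimension, we obtain the optimal MSE with $O(d)$ configurations and identifiability with $d+1$, but we do not know whether $d+1$ can achieve both. Finally, unknown preparation and measurement noise lies outside our model.

## Appendix A: Maximum-Norm Performance

The same scores remove the logarithm from the $\ell_\infty$ bound of [4], provided probes may be entangled within the system. Let $r=1$, $0<\eta\le1$ and $N\ge10B/\eta^2$, with $B$ as in Lemma 1. Apply Chebyshev's inequality to the coordinates with $\sigma(c)>1/d$, and the first inequality of (3), valid for all $x>0$, to the rest. Since $\log(1+d\eta)\ge\eta\log(1+d)$,
$$\Pr\big(\|\bar T-p\|_\infty\ge\eta\big)\le\frac B{N\eta^2}+\frac{2d^2}{(1+d)^5}<\frac13 .$$
Thus $O(\eta^{-2})$ uses suffice in every dimension. This matches the lower bound for estimating the bias of a coin.
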